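# Turaev-Viro modules of satellite knots from a single surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer expressed the Turaev-Viro modules of a satellite knot, for the theories $(V_p,Z_p)$ with $p\ge3$, in terms of "wheels" attached to the companion and the pattern. His proof glues cobordisms along annuli and rests on the colored splitting theorem.

We give a short proof which needs neither. Zero surgery on the satellite is obtained by one surgery on a connected sum, and we cut along the summing sphere. The resulting operator is the tensor product of a companion operator, a pattern operator and one Kronecker delta. Gilmer's formula can be read off from its $w$th power, where $w$ is the winding number.

## §1 Turaev-Viro modules

If $z$ is an endomorphism of a finite dimensional vector space over a field $f$, let $z^\flat$ be its restriction to the eventual image $\bigcap_k\operatorname{Im}z^k$. This is an automorphism, and we regard it as an $f[t,t^{-1}]$-module. By Fitting's lemma it is also the map induced by $z$ modulo the generalized $0$-eigenspace.

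Let $(V,Z)$ be a TQFT over $f$, let $M$ be a closed oriented 3-manifold with the structure that the theory requires, and let $\chi\in H^1(M;\mathbb Z)$. A *splitting surface* is a closed oriented surface $\Sigma$ dual to $\chi$ and in general position. It need not be connected. Cutting $M$ along $\Sigma$ gives a cobordism $E$ from $\Sigma$ to itself. Copies of $E$ stack to form the infinite cyclic cover $M_\infty$, with deck transformation $T$. The *Turaev-Viro module* of $(M,\chi)$ is $Z(E)^\flat$.

**Theorem 1.1 (Turaev-Viro; see [G1, §1]).** *Up to isomorphism, $Z(E)^\flat$ is independent of $\Sigma$.*

*Proof.* Let $\Sigma'$ and $E'$ be a second choice. A lift of either surface is the zero level of a proper function $M_\infty\to\mathbb R$ which increases by one under $T$, and two such functions differ by a bounded amount. So we can choose lifts with $\Sigma'$ above $\Sigma$ and below some $T^k\Sigma$. Let $X$ be the region from $\Sigma$ to $\Sigma'$, and $Y$ the region from $\Sigma'$ to $T^k\Sigma$. Since $X\cup E'=E\cup TX$, and $X\cup Y$ is a stack of $k$ copies of $E$,
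$$Z(E')Z(X)=Z(X)Z(E),\qquad Z(Y)Z(X)=Z(E)^k .$$
Hence $Z(X)$ embeds the module $Z(E)^\flat$ in $Z(E')^\flat$. By symmetry their dimensions agree. ∎

This proof uses only that $Z$ is unchanged by $T$ and turns stacking into composition.

From now on $(V,Z)$ is the theory $(V_p,Z_p)$ of [BHMV], with $p\ge3$, over the field of fractions of its ground ring. Manifolds carry $p_1$-structures and colored banded links. As in [G2], the set $\mathcal C$ of colors is $\{0,1,\dots,p/2-2\}$ for $p$ even and $\{0,2,\dots,p-3\}$ for $p$ odd. We write $\langle M\rangle$ for the scalar assigned to a closed manifold, $\eta$ for the invariant of the standard $S^3$, and $\Delta_a$ for the evaluation of the unknot colored $a$. Both $\eta$ and $\Delta_a$ are nonzero. We use four basic facts from [BHMV].

**(a)** $V$ and $Z$ take disjoint unions to tensor products.

**(b)** Let $X'$ be obtained from a cobordism $X$ by surgery on a framed knot $J$ in its interior, with the $p_1$-structure extending over the trace. Then $Z(X')=\sum_{a\in\mathcal C}\eta\Delta_a\,Z(X,J_a)$, where $J_a$ is $J$ colored $a$.

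**(c)** The space of a sphere with two points colored $a$ and $b$ is zero if $a\ne b$. If $a=b$, it is spanned by a ball $B_a$ containing an unknotted arc colored $a$. The double of $B_a$ has invariant $\eta\Delta_a$. (The space is spanned by crossingless diagrams in a ball, and the two Jones-Wenzl idempotents kill every diagram except the one made of parallel strands.)

**(d)** On a closed connected 3-manifold, $p_1$-structures are classified up to homotopy by an integer $\sigma$. They extend over 4-dimensional 1- and 2-handles. Across a 4-dimensional cobordism with $p_1$-structure, the total value of $\sigma$ changes by three times the signature.

For an oriented knot $K\subset S^3$, let $M(K)$ be zero surgery on $K$, with $\sigma=0$. Let $\chi_K$ be the class with value one on a meridian. Write $M(K,c)$ for $M(K)$ with a zero framed meridian colored $c$, and $Z(K,c)$ for the Turaev-Viro module of $(M(K,c),\chi_K)$.

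## §2 Satellite knots

A *pattern* $P$ is an oriented link $\mathcal E\cup A$ in $S^3$ whose *axis* $A$ is unknotted and zero framed. Its *winding number* is $w=\operatorname{lk}(\mathcal E,A)$. Given an oriented knot $C$, the *companion*, glue the exteriors of $A$ and $C$ so that meridians and longitudes match by $\mu_A=\lambda_C$ and $\lambda_A=\mu_C$. The result is $S^3$, and $\mathcal E$ becomes the *satellite* $S=C\star P$. Reversing both $A$ and $C$ leaves $S$ unchanged, so we take $w\ge0$.

Gilmer computed $Z(S,c)$ for connected sums and twisted doubles in [G1], and for all satellites in [G2]. His main formula [G2, Theorem 7.1] is Theorem 6.1 below. He builds a splitting surface for $S$ as a $w$-fold connected sum, and builds its fundamental domain by gluing exteriors of arcs. He then applies a formula for such gluings which comes from the colored splitting theorem [BHMV, 1.14]. We know of no other proof. Other ways of computing Turaev-Viro modules are given in [AB], [O] and [CG]. The satellite operators of [An] act on the spaces of tori, and address a different question.

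Our ingredients have precedents. Summing over the colors of a surgery link where it crosses a splitting surface is Ohtsuki's idea [O]. For surgery presentations in $S^1\times S^2$, Cai and Gilmer proved that this computes the Turaev-Viro module [CG]. Connected sums of 3-manifolds, with no link through the sphere, appear in [G1, Proposition 1.9]. The topology in the next lemma is well known; compare [Go, §7] and [G2, Lemma 2.5]. Our contribution is to combine these so that the formula follows without constructing any splitting surface for $S$ explicitly.

Let $m\subset M(C)$ be a zero framed positive meridian of $C$. Choose small balls about a point of $A\subset M(\mathcal E,c)$ and a point of $m$. Identify them by a reflection which matches the two directed banded arcs and, after a homotopy, the $p_1$-structures. Removing their interiors and gluing gives
$$N=M(\mathcal E,c)\,\#\,M(C),\qquad J=A\,\#\,(-m)\subset N .$$
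The framed knot $J$ crosses the summing sphere twice. The class $\chi=\chi_{\mathcal E}\oplus w\chi_C\in H^1(N)$ satisfies $\chi(J)=w-w=0$.

**Lemma 2.1.** *Surgery on $J$ turns $(N,\chi)$ into $(M(S,c),\chi_S)$, with the correct $p_1$-structure.*

*Proof.* The curve $m$ is isotopic to the core of the surgery torus of $M(C)$. Its exterior is therefore the exterior of $C$, with $\lambda_m=\mu_C$ and $\mu_m=-\lambda_C$. Since $\lambda_C$ bounds in that exterior, the zero framings of $\mathcal E$ and $S$ agree. So $M(S,c)$ is the union of the exteriors of $A\subset M(\mathcal E,c)$ and $m\subset M(C)$, glued by $\mu_A=-\mu_m$ and $\lambda_A=\lambda_m$.

The exterior of $J$ consists of the same two pieces, glued by the same map, but only along a meridional annulus. Its boundary is the union of the two remaining annuli. The longitude of $J$ crosses each of them once, along $\lambda_A$ and $-\lambda_m$ respectively. The surgery torus is thus a product (annulus)$\times I$ joining them, and it completes the gluing.

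As $\chi(J)=0$, the class $\chi$ passes to the surgered manifold. It has value one on the meridian of $S$, so it is $\chi_S$. Finally, $J$ has infinite order in $H_1(N)$ because $m$ does. Hence the 1-handle and the 2-handle leading from $M(\mathcal E)\sqcup M(C)$ to $M(S)$ add no second homology, and their trace has signature zero. By (d), $\sigma=0$. ∎

## §3 Surgery formulas

**Lemma 3.1.** *Suppose that a sphere in the interior of a cobordism $X$ meets the link transversely in two points, colored $a$ and $b$. If $a\neq b$, then $Z(X)=0$. If $a=b$, then $\eta\Delta_aZ(X)=Z(X^\circ)$, where $X^\circ$ is obtained by replacing a collar of the sphere by $B_a\sqcup-B_a$.*

*Proof.* $Z(X)$ depends linearly on the vector which the collar defines in the space of its boundary. By (a) and (c), this space is zero if $a\ne b$ and is a line if $a=b$. In the second case, capping both boundary spheres is a linear functional. Its value is $\eta\Delta_a$ on the collar and $(\eta\Delta_a)^2$ on the two balls. ∎

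Next we allow the surgery curve to cross the splitting surface. Fix a base point on $J$. Let $\Sigma$ be a splitting surface for $(N,\chi)$ which is transverse to $J$ and misses the base point, and let $E$ be $N$ cut along $\Sigma$. Put
$$\hat V(\Sigma)=\bigoplus_\alpha V(\Sigma,\alpha),\qquad \hat Z(E)=\sum_\beta\eta\Delta_{\beta(*)}\,Z(E,\beta).$$
Here $\alpha$ runs over the colorings of the points of $J\cap\Sigma$, and $\beta$ over the colorings of the components of $J\cap E$. The color at the base point is $\beta(*)$. Each $Z(E,\beta)$ maps the summand given by its incoming colors to the summand given by its outgoing colors, and is zero on the other summands.

**Lemma 3.2.** *For every such $\Sigma$, we have $Z(S,c)\cong\hat Z(E)^\flat$.*

*Proof.* Define $\hat Z$ in the same way for any region of $N_\infty$ between two such lifted surfaces, with one weight $\eta\Delta$ for each lift of the base point in the region. A coloring of two stacked regions is a pair of colorings which agree on the common surface. So $\hat Z$ turns stacking into composition, and it is unchanged by $T$. By the proof of Theorem 1.1, $\hat Z(E)^\flat$ is independent of $\Sigma$.

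Since $\chi(J)=0$, a map $N\to S^1$ representing $\chi$ can be made constant near $J$. Thus we may take $\Sigma$ disjoint from $J$. Then (b) says that $\hat Z(E)$ is $Z$ of the surgered cobordism. By Lemma 2.1, that cobordism is $M(S,c)$ cut along a splitting surface. ∎

## §4 Winding number zero

Choose a splitting surface $\Sigma_P\subset M(\mathcal E,c)$ which meets $A$ in exactly $w$ points. One is obtained from any splitting surface by tubing along $A$ between adjacent intersections of opposite sign. Let $E_P$ be $M(\mathcal E,c)$ cut along $\Sigma_P$.

If $w=0$, then $\Sigma_P$ is also a splitting surface for $N$, and $E=E_P\#M(C)$. Lemmas 3.2 and 3.1 give
$$Z(S,c)\cong\Big(\sum_{a\in\mathcal C}\langle M(C,a)\rangle\,Z(E_P,A_a)\Big)^\flat,\tag{4.1}$$
which is [G2, (4.2)]. From now on $w\ge1$.

## §5 Wheels

We recall from [G2, §§6, 7] the notation needed to state the main formula. A *wheel* is a cyclic sequence of vector spaces, with a linear map from each to the next. Wheels of equal length are tensored term by term. For a wheel $W$, the endomorphism $\mathbb S(W)$ acts on the direct sum of its spaces by the given maps.

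For $\vec a=(a_0,\dots,a_{w-1})\in\mathcal C^w$, put $\rho\vec a=(a_{w-1},a_0,\dots,a_{w-2})$. Let $\mathcal O^w$ be a set of representatives for the orbits of $\rho$. Both wheels below are indexed by the orbit of $\vec a$.

**The pattern.** Number the points of $A\cap\Sigma_P$ as $x_0,\dots,x_{w-1}$ in order along $A$. Let $U(\vec a)$ be the space of $\Sigma_P$ with $x_i$ colored $a_i$. Let $E_P(\vec a)$ be $E_P$ with the arc of $A$ from $x_i$ to $x_{i+1}$ colored $a_i$, indices being taken modulo $w$. This gives maps
$$u=Z(E_P(\vec a)):U(\vec a)\to U(\rho\vec a).$$
Let $U^\flat(\vec a)$ be the eventual image of $u^w$ on $U(\vec a)$. The wheel $W(P;\vec a,c)$ consists of the spaces $U^\flat(\rho^i\vec a)$ and the maps $u$.

**The companion.** Choose a splitting surface $\Sigma_C\subset M(C)$ meeting $m$ once, and let $E_C$ be $M(C)$ cut along it. Coloring $m$ by $a$ gives an endomorphism $g=Z(E_C,m_a)$ of $V(\Sigma_C,a)$, whose eventual image is $Z(C,a)$. The wheel $\mathbb W(C,\vec a)$ consists of the spaces $G(\rho^i\vec a)$, where
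$$G(\vec a)=Z(C,a_0)\otimes\dots\otimes Z(C,a_{w-1}),$$
and the maps
$$v_0\otimes\dots\otimes v_{w-1}\longmapsto gv_{w-1}\otimes v_0\otimes\dots\otimes v_{w-2}.$$

All $w$ factors are kept even when the orbit of $\vec a$ has fewer than $w$ elements. The definition in [G2] lists only one period of factors, but the examples there use all $w$, as the formula requires. Also, the color $c$ is on a meridian of $\mathcal E$, as in [G2, §4].

## §6 Positive winding numbers

### The main formula

**Theorem 6.1 (Gilmer).** *Let $S=C\star P$, where $P$ has winding number $w\ge1$. For every $p\geq 3$ and every color $c$, there is an isomorphism of $f[t,t^{-1}]$-modules*
$$Z(S,c)\cong\bigoplus_{\vec a\in\mathcal O^w}\mathbb S\big(\mathbb W(C,\vec a)\otimes W(P;\vec a,c)\big).$$

*Proof.* Take $w$ parallel copies of $\Sigma_C$, meeting $m$ at consecutive points $y_0,\dots,y_{w-1}$. They cut $M(C)$ into $w-1$ products and one copy of $E_C$, which contains the arc from $y_{w-1}$ to $y_0$. Form $N$ using a point of this arc and a point of the arc of $A$ from $x_{w-1}$ to $x_0$.

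The disjoint union $\Sigma$ of $\Sigma_P$ and the $w$ copies of $\Sigma_C$ is dual to $\chi$. By (a),
$$\hat V(\Sigma)=\bigoplus_{\vec a,\vec b\in\mathcal C^w}V(\Sigma_C,b_0)\otimes\dots\otimes V(\Sigma_C,b_{w-1})\otimes U(\vec a).$$

In $E$, the knot $J$ is cut into arcs. For each $i<w-1$, one arc runs from the incoming $x_i$ to the outgoing $x_{i+1}$, and one from the incoming $y_i$ to the outgoing $y_{i+1}$. The remaining two arcs each cross the summing sphere once. The first joins the incoming points $x_{w-1}$ and $y_{w-1}$. The second joins the outgoing points $x_0$ and $y_0$. Put the base point on the first.

Consider the summand $(\vec a,\vec b)$. The first of these two arcs forces $a_{w-1}=b_{w-1}$. By Lemma 3.1, only the coloring in which the second arc has this same color contributes. For that coloring, Lemma 3.1 uses up the weight $\eta\Delta_{a_{w-1}}$ and undoes the connected sum. What remains is the disjoint union of $E_P(\vec a)$, the $w-1$ products, and $E_C$ with its arc colored $b_{w-1}$. Therefore
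$$\hat Z(E)(v_0\otimes\dots\otimes v_{w-1}\otimes\xi)=\delta_{a_{w-1},\,b_{w-1}}\;gv_{w-1}\otimes v_0\otimes\dots\otimes v_{w-2}\otimes u\xi,\tag{6.2}$$
and this vector lies in the summand $(\rho\vec a,\rho\vec b)$.

Now apply (6.2) $w$ times. Each pair $(a_i,b_i)$ occupies the last position exactly once. So $\hat Z(E)^w$ kills the summands with $\vec a\ne\vec b$, and acts on the summand $(\vec a,\vec a)$ as $g\otimes\dots\otimes g\otimes u^w$. The image of a tensor product of maps is the tensor product of their images. Hence the eventual image of $\hat Z(E)$ is
$$\bigoplus_{\vec a\in\mathcal C^w}G(\vec a)\otimes U^\flat(\vec a).$$
On this space, (6.2) is the tensor product of the two wheel maps. Grouping the summands by $\rho$-orbits gives the right side of the theorem, and Lemma 3.2 identifies it with $Z(S,c)$. ∎

For $w=1$ the theorem reads $Z(S,c)\cong\bigoplus_aZ(C,a)\otimes W(P;a,c)$, which is [G2, (5.2)].

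### The (2,1) cable of the figure eight

As a check, take $p=5$ and $c=0$, and write $\zeta$ for the Kauffman bracket variable. We use the data computed in [G2, §7]. For the figure eight knot, $Z(C,0)$ has eigenvalues $\zeta^{\pm1}$, and $Z(C,2)$ is the identity on a line. For the pattern, $U^\flat(0,0)$ and $U^\flat(2,2)$ are lines on which $u$ acts by $1$ and $-\zeta^{-1}$, and the other two spaces vanish.

By (6.2), the summand $(0,0)$ contributes the eigenvalues $\zeta,\zeta^{-1},1,-1$, and the summand $(2,2)$ contributes $-\zeta^{-1}$. This is Gilmer's list. The cable is fibered of genus two, so its module must have the dimension of $V_5$ of a closed genus two surface, which is five. Keeping only one period of tensor factors in $G(\vec a)$ would give dimension three.
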